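\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Sandpile monomorphisms: a converse, splitting,\\ and non-isomorphic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang and Shkolnikov showed that a tiling of one polyform by reflected copies of another induces a monomorphism of sandpile groups. They asked whether the resulting limit group on the plane is independent of the sequence of polyforms. For rectangles, we prove a converse to their theorem: the tiling exists if and only if some monomorphism exists after every integer rescaling of the axes. We also decide exactly when their monomorphism between rectangles splits. We answer their question in the negative. Two unbounded sequences of squares have isomorphic limits if and only if every side length in either sequence divides one in the other, so there are continuum many limits. The limit over all rectangles is a countable direct sum of copies of $\Q/\Z$. One ingredient is the cyclic decomposition of the $2$-primary part of the sandpile group of every rectangle.
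\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\Gamma\subset\Z^2$ be finite, and let $\Delta_\Gamma$ be its adjacency matrix minus four times the identity. The sandpile group of $\Gamma$ is the finite abelian group
\[
G_\Gamma=\Z^\Gamma/\Delta_\Gamma(\Z^\Gamma).
\]
Dhar \cite{Dhar} identified it with the group of recurrent configurations of the sandpile model of Bak, Tang and Wiesenfeld \cite{BTW}. Its algebraic study on rectangles goes back to Dhar, Ruelle, Sen and Verma \cite{DRSV}.

Lang and Shkolnikov \cite[Theorem 1.1]{LS} related the groups of different domains by constructing a monomorphism from every suitable tiling of one convex polyform by another. They used these maps to define limits of the sandpile group on the plane, and left the uniqueness of the limit as their main open question. Shkolnikov \cite{Shk} simplified the construction and extended it to ``grid foldings'', which need no convexity. He also observed that the monomorphism splits if the number of tiles is prime to the order of the smaller group; see \cite{RT} for the analogue for graph coverings. Finally, he suggested that the limit over all rectangles might be divisible.

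Recently, Akyar, Delchev, Lupercio, Serrano and Shkolnikov \cite{ADLSS} determined the $p$-primary part of the group of every rectangle for every odd prime $p$. Less was known for $p=2$. The group of a square with $N\times N$ vertices contains $(\Z/4)^N$ \cite{DRSV,LS}. The $2$-part of the order of one distinguished element was found in \cite{ABD}, where the full $2$-primary decomposition is posed as a problem.

\subsection{Sandpile monomorphisms (main result)}
Cut every unit square of the lattice along both diagonals. A \emph{polyform} $P$ is the interior of a finite connected union of the resulting triangles, and we put $G_P=G_{P\cap\Z^2}$. A \emph{DC-tiling} of a convex polyform $P'$ by a convex polyform $P$ is a tiling by copies of $P$ whose sides carry directions and distinct colors, which have to match along common sides \cite{LS}. Adjacent tiles are therefore mirror images of each other. The monomorphism
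\[
\mu:G_P\rightarrowtail G_{P'}
\]
copies an integer configuration to every tile, with a minus sign on the tiles of reversed orientation and with zeros on the cuts \cite{LS,Shk}. We say that $\mu$ \emph{splits} if its image is a direct summand.

Write $G_{m,n}$ for the group of the rectangle $(0,m)\times(0,n)$, which has $(m-1)(n-1)$ vertices, and put $G_n=G_{n,n}$. Copies of this rectangle with horizontal side $m$ DC-tile $(0,m')\times(0,n')$ exactly when $m\mid m'$ and $n\mid n'$. We denote the $p$-primary part of a group $G$ by $G(p)$, and the $p$-adic valuation by $v_p$.

\begin{theorem}\label{thm:main}
Let $m,n,m',n'$ be positive integers.
\begin{enumerate}
\item[(a)] We have $m\mid m'$ and $n\mid n'$ if and only if there is a group monomorphism $G_{km,ln}\rightarrowtail G_{km',ln'}$ for all $k,l\geq1$. If $m=n$, or if $m'/m=n'/n$, it suffices to consider $k=l$.
\item[(b)] Let $m\mid m'$ and $n\mid n'$, and let $d=m'n'/(mn)$ be the number of tiles. Then $\mu:G_{m,n}\rightarrowtail G_{m',n'}$ splits if and only if one of the following holds:
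\begin{itemize}
\item $\gcd(d,|G_{m,n}|)=1$;
\item $\gcd(d,|G_{m,n}|)$ is a power of two, and the integers $\gcd(m,n)$ and $\lcm(m',n')/\lcm(m,n)$ are both odd.
\end{itemize}
\item[(c)] If $k$ is a power of an odd prime $p$, then $\mu$ maps $G_n(p)$ onto $k^2G_{kn}(p)$.
\end{enumerate}
\end{theorem}

The monomorphisms in (a) are arbitrary and need not respect any geometry. Some rescaling is necessary: by Theorem~\ref{thm:two} below, $G_3$, of order $2^63$, embeds into $G_5$, of order $2^{12}3^25^311^2$. By (b), the coprimality condition of \cite{Shk} is necessary for splitting between squares. It is not necessary between rectangles, since $G_{3,6}\rightarrowtail G_{6,6}$ splits.

Theorem~\ref{thm:main} concerns rectangles only. We do not know whether a converse holds for arbitrary convex polyforms, or whether $k=l$ always suffices in (a).

\subsection{Scaling limits of the sandpile group}
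By a \emph{sequence} $S$ we mean convex polyforms $S_0\subseteq S_1\subseteq\dots$ such that each $S_i$ is one of the tiles of a DC-tiling of $S_{i+1}$. Let $d_i$ be the number of these tiles, and let $G^S=\varinjlim G_{S_i}$. Lang and Shkolnikov asked whether $G^S$ is determined up to isomorphism by $\bigcup_iS_i$ \cite[Question 1.2]{LS}. It turns out to depend on the arithmetic of the $d_i$.

\begin{theorem}\label{thm:dichotomy}
Let $S$ be any sequence with $\bigcup_iS_i=\mathbb{R}^2$, and let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $p$ divides only finitely many $d_i$, then $G^S(p)$ has finite exponent.
\item[(b)] If $p$ divides infinitely many $d_i$, then $G^S(p)$ is divisible, except possibly in the following case: $p=2$, and for all large $i$ the $S_i$ are rectangles tilted by $45^\circ$ whose sides in one fixed direction grow by odd factors.
\end{enumerate}
\end{theorem}

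For squares we obtain a complete classification. If $S$ consists of axis-parallel squares with sides $n_i$, put $a_p(S)=\sup_iv_p(n_i)\in\{0,1,\dots,\infty\}$.

\begin{theorem}\label{thm:rigid}
Let $S$ and $S'$ be unbounded sequences of axis-parallel squares. Then $G^S\cong G^{S'}$ if and only if $a_p(S)=a_p(S')$ for every prime $p$. In particular, sequences exhausting $\mathbb{R}^2$ give continuum many pairwise non-isomorphic limits.
\end{theorem}

For example, the $2$-primary part of the limit is divisible for $n_i=2^i$, whereas it is a direct sum of copies of $\Z/8$ for $n_i=3^i$. The next statement confirms the suggestion of \cite{Shk}. It also shows that the limit does not in general remember the sides of a sequence of rectangles.

\begin{corollary}\label{cor:universal}
The direct limit of all the groups $G_{m,n}$, ordered by divisibility of the sides, is isomorphic to $\bigoplus_{\mathbb{N}}\Q/\Z$. So is $\varinjlim G_{i!,n_i}$ for every unbounded chain $n_0\mid n_1\mid\cdots$.
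\end{corollary}

\subsection{The $2$-primary part of the sandpile group}
Theorems~\ref{thm:main}(b) and \ref{thm:rigid} need the prime not covered by \cite{ADLSS}. At this prime there is a closed formula.

\begin{theorem}\label{thm:two}
Let $g=\gcd(m,n)$, $a=v_2(g)$ and $b=v_2(\lcm(m,n))$. Then
\[
G_{m,n}(2)\cong\bigoplus_{i=1}^{g-1}\Z/2^{\,b+3+\varepsilon_i}.
\]
If $a=0$, all $\varepsilon_i$ vanish. If $a\geq1$, the nonzero $\varepsilon_i$ are the negative terms of $-a-1,\,-a+1,\,-a+3,\dots$ and the positive terms of $a-3,\,a-5,\dots$, each taken once.
\end{theorem}

Thus $G_n(2)\cong(\Z/8)^{n-1}$ for odd $n$, while
\[
G_{16}(2)\cong\Z/4\oplus\Z/16\oplus\Z/64\oplus(\Z/128)^{11}\oplus\Z/256.
\]
The formula gives $v_2(|G_4|)=11$ and $v_2(|G_6|)=18$, in agreement with the orders listed in \cite{LS}.

\section{Overview of the proofs}
We first recall the presentation of $G_{m,n}$ as a quotient of $\Z[t]$, in which $\mu$ is dual to a surjection of rings (Section~\ref{sec:ring}). We study the local factors of these rings at two in Section~\ref{sec:two}, which proves Theorem~\ref{thm:two}, and at odd primes in Section~\ref{sec:odd}. Together with a point count over finite fields, this gives Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:general} proves Theorem~\ref{thm:dichotomy} independently, by means of periodic functions on $\Z^2$. Theorem~\ref{thm:rigid} and Corollary~\ref{cor:universal} follow in Section~\ref{sec:squares}.

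\section{The sandpile group as a quotient ring}\label{sec:ring}
The signed copying matrix that defines $\mu$ intertwines the two Laplacians. Its transpose therefore induces a map $\rho:G_{P'}\to G_P$, and $\rho\mu$ is multiplication by the number of tiles. The maps $\mu$ and $\rho$ are adjoint for the perfect pairings $X^{T}\Delta^{-1}Y\in\Q/\Z$; see \cite{Shk}. Hence the image of $\mu$ is the annihilator of $\ker\rho$, and $\mu$ splits if and only if $\rho$ has an additive section.

Define $F_j\in\Z[t]$ for $j\in\Z$ by $F_0=0$, $F_1=1$ and $F_{j+1}=tF_j-F_{j-1}$. Put $L_j=tF_j-2F_{j-1}$. For $t=z+z^{-1}$,
\[
F_j=\frac{z^j-z^{-j}}{z-z^{-1}},\qquad L_j=z^j+z^{-j}.
\]
The presentation in the next lemma is that of \cite[Corollary 2.4]{ADLSS}, a polynomial form of a recurrence in \cite{DRSV}.

\begin{lemma}\label{lem:ring}
Sending the vertex $(i,j)$ to $F_i(t)F_j(4-t)$ identifies $G_{m,n}$ with
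\[
R_{m,n}=\Z[t]/(F_m(t),F_n(4-t)).
\]
If the reference tile is the lower left one, then $\rho$ is the natural surjection $R_{m',n'}\to R_{m,n}$. For any other position of the reference tile, $\rho$ is this surjection followed by multiplication by a unit.
\end{lemma}
\begin{proof}
In the basis $F_1,\dots,F_{m-1}$ of $\Z[t]/(F_m)$, multiplication by $t$ is the adjacency matrix of a path. So $\Z^\Gamma=\Z[t,t']/(F_m(t),F_n(t'))$, and $\Delta_\Gamma$ is multiplication by $t+t'-4$.

Modulo $F_m$ we have $F_{i+m}\equiv F_{m+1}F_i$ and $F_{m+1}^2\equiv1$. As $F_{-i}=-F_i$, the function $i\mapsto F_i\bmod F_m$ vanishes at the multiples of $m$ and is odd about each of them. If the reference tile has lower left corner $(km,ln)$, then $\rho$ therefore sends the vertex $(i,j)$ to
\[
F_{i-km}(t)F_{j-ln}(4-t)=F_{m+1}(t)^kF_{n+1}(4-t)^l\,F_i(t)F_j(4-t)
\]
in $R_{m,n}$.
\end{proof}

Fix a prime $p$. Let $\OO$ be the ring of Witt vectors of $\Fbar_p$, a complete discrete valuation ring with uniformizer $p$. The $\OO$-module $R_{m,n}\otimes\OO$ has the same elementary divisors as $G_{m,n}(p)$. It is the product of the \emph{local factors}
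\[
R^\tau_{m,n}=\OO[[t-\tilde\tau]]/(F_m(t),F_n(4-t)),\qquad\tau\in\Fbar_p,
\]
where $\tilde\tau\in\OO$ is any lift of $\tau$. Almost all of these are zero. We write $f\sim h$ if $f$ and $h$ differ by a unit factor.

For a finite abelian group $G$, let $r_j(G)=\dim_{\F_p}p^jG/p^{j+1}G$. This is the number of cyclic factors of $G(p)$ of order greater than $p^j$. For an ideal $I$ of $A=\Z_p[[T]]$ or $A=\OO[[T]]$, put $(I:p^j)=\{f\in A: p^jf\in I\}$, so that $p^j(A/I)\cong A/(I:p^j)$. We shall often use the rule
\begin{equation}\label{eq:colon}
((f,ph):p)=(f,h)\qquad\text{if }f\notin pA.
\end{equation}
It holds because $A/pA$ is a domain: if $\alpha f+\beta ph\in pA$, then $\alpha\in pA$.

\section{The prime two}\label{sec:two}
In this section we prove Theorem~\ref{thm:two}. By symmetry, assume $v_2(m)=a\leq b=v_2(n)$. We may replace $F_n(4-t)$ by $F_n(t-4)$, which differs from it at most in sign. If $z+z^{-1}=t$ and $w+w^{-1}=t-4$, then
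\begin{equation}\label{eq:zw}
(1-w/z)(z-w^{-1})=4.
\end{equation}

\begin{lemma}\label{lem:generic}
For $\tau\neq0$, the factor $R^\tau_{m,n}$ is free over $\OO/2^{b+3}$. The ranks of these factors add up to $g-2^a$.
\end{lemma}
\begin{proof}
Take $\tilde\tau=\zeta+\zeta^{-1}$, where $\zeta\neq1$ is a root of unity of odd order. Setting $z=\zeta(1+T)$ identifies $\OO[[t-\tilde\tau]]$ with $\OO[[T]]$. Hensel's lemma provides $w\equiv z\pmod 2$, and \eqref{eq:zw} gives $w/z-1\sim4$. Moreover $F_m(t)\sim z^{2m}-1$ and $F_n(t-4)\sim w^{2n}-1$. So the factor vanishes unless $\zeta^g=1$.

If $\zeta^g=1$, then $F_m(t)\sim(1+T)^{2^{a+1}}-1$. Modulo this element, $z^{2n}\equiv1$ and thus $w^{2n}-1\equiv(w/z)^{2n}-1\sim2^{b+3}$. The factor is then free of rank $2^{a+1}$ over $\OO/2^{b+3}$. There are $(g/2^a-1)/2$ such $\tau$.
\end{proof}

It remains to treat $\tau=0$, for which we can work in $A=\Z_2[[t]]$. Here $F_j$ is a unit for odd $j$, so the factor vanishes if $a=0$. Assume $a\geq1$, and put $N=2^a$ and $u=t-2$, so that $A=\Z_2[[u]]$.

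The identity $F_{jk}=F_j\cdot F_k(L_j)$ gives $F_m(t)\sim F_N(t)$ and $F_n(t-4)\sim F_{2^b}(t-4)$. If $N\mid j$, then
\[
L_j(t-4)\equiv L_j(t)\equiv-2F_{j-1}(t)\pmod{(4,F_N(t))},
\]
so $L_j(t-4)$ is twice a unit modulo $F_N(t)$. Since $F_{2j}=F_jL_j$, our ideal is $(F,2^{b-a}F^*)$, where
\[
F=F_N(u+2),\qquad F^*=F_N(u-2).
\]
We have
\begin{equation}\label{eq:product}
F_N=t\,L_2L_4\cdots L_{N/2},\qquad L_1=t,\qquad L_{2j}=L_j^2-2,
\end{equation}
and hence $F\equiv F^*\equiv u^{N-1}\pmod2$. By \eqref{eq:colon}, the quotient has $N-1$ cyclic factors, whose orders are $2^{b-a}$ times those for the ideal $I=(F,F^*)$. So it suffices to decompose $A/I$.

We use a Euclidean algorithm in which powers of two are divided out of the remainders. Two steps of this kind, ending in Fibonacci polynomials modulo two, are used for a related ideal in \cite{ABD}. Here the number of steps grows with $a$, and we control the remainders both at $u=\infty$ and near $u=0$.

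Let $E$ and $O$ be the even and odd parts of $F$ as a polynomial in $u$. As $F_N$ is an odd polynomial, $F^*=O-E$. Define $Q_j\in\Q_2[u]$ by
\[
Q_0=O,\qquad Q_1=\frac{E}{2(N-1)},\qquad 4Q_{j+1}=uQ_j-Q_{j-1}.
\]

\begin{lemma}\label{lem:infinity}
We have $Q_j\in\Z_2[u]$ if $2j\leq a+3$, and $2Q_j\in\Z_2[u]$ if $2j=a+4$. If $2j\leq a+2$, then $Q_j\equiv u^{N-1-j}\pmod2$.
\end{lemma}
\begin{proof}
Work in $B=\Z_2((u^{-1}))$. Let $z,w\in u+\Z[[u^{-1}]]$ and $\kappa\in u^{-1}\Z[[u^{-1}]]$ be the solutions of
\[
z+z^{-1}=u+2,\qquad w+w^{-1}=u-2,\qquad u\kappa=1+4\kappa^2.
\]
Then
\[
\frac{z-z^{-1}}{w-w^{-1}}=\frac{1+2\kappa}{1-2\kappa},
\]
because both sides have constant term $1$ and square $(u+4)/(u-4)$.

The element $z-w^{-1}$ is a unit of $B$. So \eqref{eq:zw} gives first $w\equiv z\pmod4$, then $z-w^{-1}\equiv u\pmod 2$, and finally $w/z\equiv1+4/u\pmod8$. Repeated squaring yields $(w/z)^{\pm N}\equiv1+4N/u\pmod{8N}$. Therefore
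\[
(1-2\kappa)F^*\equiv(1+2\kappa)(1+4N/u)F\pmod{8N}.
\]
Insert $F=O+E$ and $F^*=O-E$, and use $F/u\equiv\kappa O\pmod2$. The result is $2E\equiv4(N-1)\kappa O\pmod{8N}$, that is, $Q_1-\kappa Q_0\in2^{a+1}B$.

The sequence $\kappa^jQ_0$ satisfies the same recurrence as $Q_j$. By induction,
\[
Q_j-\kappa^jQ_0\in2^{a+3-2j}B .
\]
Since $\kappa^jQ_0$ lies in $B$ and is congruent to $u^{N-1-j}$ modulo $2$, the lemma follows.
\end{proof}

Now $I=(F,4Q_1)$ and $(F,Q_1)=(Q_0,Q_1)$. Applying \eqref{eq:colon} and Lemma~\ref{lem:infinity} repeatedly, we obtain for $j\geq1$
\begin{equation}\label{eq:steps}
\begin{aligned}
(I:2^{2j})&=(Q_{j-1},Q_j)=(Q_j,4Q_{j+1})&&\text{if }2j\leq a+3,\\
(I:2^{2j+1})&=(Q_j,2Q_{j+1})&&\text{if }2j+1\leq a+3.
\end{aligned}
\end{equation}
Reducing these ideals modulo $2$ gives $r_i(A/I)=N-1-\lfloor i/2\rfloor$ for $0\leq i\leq a+2$. Hence the cyclic factors of order less than $2^{a+3}$ are the groups $\Z/4^j$ with $2\leq2j\leq a+2$, each occurring once. These account for the negative $\varepsilon_i$.

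To find the positive $\varepsilon_i$, we compute $2^{a+3}(A/I)$. Say that a series $f$ in $u$ has \emph{type} $(e,k)$ if, coefficient by coefficient,
\[
f(2V)\equiv2^eF_{k+1}(V)\pmod{2^{e+1}}.
\]
By \eqref{eq:product}, $F(2V)/N\equiv1+V\pmod2$. The polynomials $q_j=2^{j-a}Q_j(2V)$ thus satisfy $q_0\equiv V$ and $q_1\equiv1$ modulo $2$, as well as $q_{j+1}=Vq_j-q_{j-1}$. So $q_j\equiv F_{j-2}(V)\pmod 2$, and $Q_j$ has type $(a-j,j-3)$.

\begin{lemma}\label{lem:tail}
Let $k\geq0$ and $s\geq1$. If $f,h\in A$ have types $(k,k)$ and $(k-1+s,k-1)$, then $A/(f,h)\cong\bigoplus_{i=0}^{k-1}\Z/2^{s+2i}$.
\end{lemma}
\begin{proof}
The first odd coefficient of $f$ is that of $u^k$. For $k=0$ this makes $f$ a unit, so let $k\geq1$. Multiplication by a unit of $A$ preserves types. By Weierstrass preparation we may therefore assume that $f$ is a monic polynomial of degree $k$. Then $2^{-k}f(2V)\in\Z_2[V]$ is also monic of degree $k$.

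Let $h'$ be the remainder of $h$ on division by $f$. Modulo $2^{k+s}$, the polynomial $h'(2V)-2^{k-1+s}F_k(V)$ is a multiple of $2^{-k}f(2V)$ and has degree less than $k$. It therefore vanishes modulo $2^{k+s}$. As $\deg h'\leq k-1$, we get $h'=2^sf_1$ with $f_1\in\Z_2[u]$ of type $(k-1,k-1)$.

By \eqref{eq:colon}, the group $A/(f,2^sf_1)$ has $r_0=\dots=r_{s-1}=k$, and its multiple by $2^s$ is isomorphic to $A/(f_1,uf_1-f)$. Since $VF_k-F_{k+1}=F_{k-1}$, the element $uf_1-f$ has type $(k,k-2)$. We conclude by induction, with $(k-1,2)$ in place of $(k,s)$.
\end{proof}

If $a=1$, then $Q_1=1$ and $2^{a+3}(A/I)=0$. Otherwise write $a=2k+1+s$ with $k\geq 0$ and $s\in\{1,2\}$. By \eqref{eq:steps},
\[
(I:2^{a+3})=(2^{2-s}Q_{k+3},\,Q_{k+2}),
\]
and these generators have types $(k,k)$ and $(k-1+s,k-1)$. By Lemma~\ref{lem:tail}, the positive $\varepsilon_i$ are $s,s+2,\dots,a-3$. Together with Lemma~\ref{lem:generic}, this proves Theorem~\ref{thm:two}. It also shows that all nonzero $\varepsilon_i$ belong to $R^0_{m,n}$, which has $2^a-1$ cyclic factors.

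\section{Odd primes}\label{sec:odd}
Let $p$ be odd. The isomorphism type of $G_{m,n}(p)$ is determined in \cite{ADLSS}, and we claim no novelty for the orders of its cyclic factors. In particular, part (iv) below and its proof by a Frobenius lift come from \cite[Section 4]{ADLSS}. Since we also need the kernel of $\rho$, we give a direct argument.

\begin{lemma}\label{lem:odd}
\begin{enumerate}
\item[(i)] The kernel of $R_{pn,pn}(p)\to R_{n,n}(p)$ consists exactly of the elements killed by $p^2$.
\item[(ii)] For each $\tau$ there is an integer $\gamma_\tau$ such that every nonzero $R^\tau_{m,n}$ has characteristic $p^{v_p(mn)+\gamma_\tau}$.
\item[(iii)] A nonzero $R^\tau_{m,n}$ depends only on $\tau$, $v_p(m)$ and $v_p(n)$. For $\tau\notin\{2,-2,6\}$, whether it is nonzero depends only on $\tau$ and the prime-to-$p$ parts of $m$ and $n$.
\item[(iv)] For all but finitely many $\tau$, we have $pR^\tau_{m,n}=0$ whenever $p\nmid mn$.
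\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Coordinates.} The substitution $t\mapsto4-t$ exchanges $m$ and $n$, so we may assume $\tau\neq6$. Choose roots of unity $\zeta,\xi\in\OO$ with $\zeta+\zeta^{-1}\equiv\tau$ and $\xi+\xi^{-1}\equiv4-\tau$. Let $A=\OO[[T]]$, with maximal ideal $\mm$, and put
\[
x=1+T,\qquad z=\zeta x,\qquad t=z+z^{-1}.
\]
Then $A$ is free of rank one or two over $\OO[[t-\tilde\tau]]$. So equalities of ideals, the ideals $(I:p^j)$ and characteristics may all be computed in $A$.

There is $y\in1+\mm$ such that $w=\xi y$ satisfies $w+w^{-1}=4-t$. For $\tau\neq2$ this is Hensel's lemma. For $\tau=2$, solve $y^{1/2}-y^{-1/2}=\sqrt{-1}\,(x^{1/2}-x^{-1/2})$; in that case $y-1\sim T$.

The local factor vanishes unless $\zeta^{2m}=\xi^{2n}=1$, a condition on the prime-to-$p$ parts of $m$ and $n$. Assume that it holds, and put $a=v_p(m)$, $b=v_p(n)$ and $\omega_a=x^{p^a}-1$. Then $F_m(t)$ and $F_n(4-t)$ generate
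\[
I_{a,b}=\left(\frac{\omega_a}{T^{\epsilon}},\ \frac{y^{p^b}-1}{T^{\epsilon'}}\right),\qquad
(\epsilon,\epsilon')=\begin{cases}(1,1)&\text{if }\tau=2,\\(1,0)&\text{if }\tau=-2,\\(0,0)&\text{otherwise.}\end{cases}
\]
This ideal is proper exactly when $a\geq\epsilon$ and $b\geq\epsilon'$. This proves (iii).

\emph{A Frobenius lift.} Let $\phi$ be the continuous endomorphism of $A$ that is the Frobenius on $\OO$ and sends $x$ to $x^p$. Thus $\phi^a(T)=\omega_a$. Write $y=y_0\tilde y$ with $y_0\in1+p\OO$ and $\tilde y\in1+TA$. Using a logarithm familiar from Iwasawa theory \cite{Coleman}, define
\[
\psi=\frac1p\log\frac{\tilde y^p}{\phi(\tilde y)}\in TA,\qquad h_0=\frac1p\log y_0,\qquad h_{a+1}=\phi^a(\psi)+ph_a.
\]
Then $h_a\in\mm$ for $a\geq1$, and all $h_a$ lie in $TA$ if $\tau=2$. Induction gives
\begin{equation}\label{eq:power}
y^{p^a}=\phi^a(\tilde y)\exp(ph_a).
\end{equation}
Since $\phi^a(\tilde y)\equiv1\pmod{\omega_a}$, it follows that
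\begin{equation}\label{eq:Iab}
I_{a,b}=(\omega_a/T^\epsilon,\ p^{b-a+1}h_a/T^{\epsilon'})\qquad\text{for }a\leq b.
\end{equation}

Let $\ord$ denote the order in $T$ of the reduction modulo $p$. Put $\partial=x\,d/dx$ and $c=\partial y/y$. Differentiating the definition of $\psi$ and the equation for $w$ gives
\[
\partial\psi=c-\phi(c)\equiv c-c^p\pmod p,\qquad
c^2=\frac{(z-z^{-1})^2}{(w-w^{-1})^2}=\frac{t+2}{t-6}.
\]
Let $c_0$ be the residue of $c$ in $\Fbar_p$. If $c_0\notin\F_p$, then $\ord\psi=1$. If $c_0\in\F_p$, then $\ord\psi\leq1+\ord(c-c_0)$. Now $\ord(c^2-c_0^2)=\ord(t-\tau)$, which is $2$ for $\tau=\pm2$ and $1$ otherwise. Also, $c_0=0$ exactly when $\tau=-2$. So $\ord(c-c_0)$ is $2$ for $\tau=2$ and $1$ otherwise. Finally, $c_0^2\neq1$, so for $p=3$ the case $c_0\in\F_p$ forces $\tau=-2$. We conclude:
\begin{itemize}
\item $\ord\psi<p-1$, unless $p=3$ and $\tau=-2$;
\item if $\tau=-2$, then $\ord\psi\leq2$ and $\ord(\tilde y-1)\leq2$.
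\end{itemize}

Suppose that $f=\phi^j(f_0)+ph$, where $f_0\in TA$ has order $e$. Suppose also that either $e<p-1$, or $e=p-1$ and $h\in\mm$. We claim that
\begin{equation}\label{eq:ratio}
\omega_{i+1}/\omega_i\in p(1+\mm)+fA\qquad\text{for all }i\geq j.
\end{equation}
Indeed, write $f_0=T^e\alpha+pT\beta$ with $\alpha$ a unit. Then $f=\omega_j^e\phi^j(\alpha)+p(h+\omega_j\phi^j(\beta))$, and hence $\omega_j^{p-1}\in p\mm+fA$. The claim follows because $\omega_j\mid\omega_i$ and $\omega_{i+1}/\omega_i\in p(1+\mm)+\omega_i^{p-1}$.

Thus \eqref{eq:ratio} holds for $f=h_{j+1}$. If $\tau=-2$, then by \eqref{eq:power} it also holds for $f=y^{p^j}-1$. The only case not covered by this argument is $(p,\tau,j)=(3,-2,0)$, where we compute directly instead:
\begin{equation}\label{eq:three}
\begin{aligned}
I_{1,1}&=(F_3(t),F_6(4-t))=(t-1,9),\\
I_{a,0}&=(F_{3^a}(t),F_2(4-t))=(t-4,3^a).
\end{aligned}
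\end{equation}
Here we used $F_6(3)=144$ and $F_{3k}(4)=3F_k(4)\,(4F_k(4)^2+1)$, whose last factor is prime to $3$.

\emph{Proof of (i).} We must show that $(I_{a+1,a+1}:p^2)=I_{a,a}$. By \eqref{eq:colon}, \eqref{eq:Iab} and \eqref{eq:ratio},
\[
(I_{a+1,a+1}:p)=(\omega_{a+1}/T^\epsilon,\ h_{a+1}/T^{\epsilon'})=(p\,\omega_a/T^\epsilon,\ h_{a+1}/T^{\epsilon'}).
\]
As $\ord\psi$ is finite, $h_{a+1}\notin pA$. A second application of \eqref{eq:colon} gives the ideal $(\omega_a/T^\epsilon,h_{a+1}/T^{\epsilon'})$. This is $I_{a,a}$, since $h_{a+1}\equiv ph_a\pmod{\omega_a}$. For $(p,\tau,a)=(3,-2,0)$, use \eqref{eq:three} and $I_{0,0}=A$.

\emph{Proof of (ii).} Let $p^{\chi(a,b)}$ be the characteristic of $A/I_{a,b}$. For $\epsilon\leq a\leq b$ the ideal $I_{a,a}$ is proper, so \eqref{eq:Iab} and the proof of (i) give
\[
\chi(a,b)=\chi(a,a)+b-a,\qquad\chi(a+1,a+1)=\chi(a,a)+2.
\]
Thus $\chi(a,b)-a-b$ is constant in this range. If $\tau\neq-2$, the same argument at $4-\tau$ covers $\epsilon'\leq b\leq a$, and the two constants agree on the diagonal.

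Let $\tau=-2$. Then $\chi(0,0)=0$. Also $\chi(1,1)=2$, because $(I_{1,1}:p)=(\omega_1/T,h_1)$ is proper and $(I_{1,1}:p^2)=A$. So $\chi(b,b)=2b$ for all $b$. For $a>b$, \eqref{eq:ratio} gives $I_{a,b}=(p^{a-b}\omega_b/T,\,y^{p^b}-1)$, whence $\chi(a,b)=a-b+\chi(b,b)=a+b$. For $p=3$ and $b=0$ this value is given by \eqref{eq:three}.

\emph{Proof of (iv).} If $p\nmid mn$, a nonzero local factor is $\OO/(\zeta+\zeta^{-1}+\xi+\xi^{-1}-4)$. Suppose that $p^2$ divides this element. Applying the Frobenius, we find that $\tau$ is a root modulo $p$ of the integer polynomial $(L_p(t)+L_p(4-t)-4)/p$. Its derivative is
\[
F_p(t)-F_p(4-t)\equiv(t^2-4)^{(p-1)/2}-((4-t)^2-4)^{(p-1)/2}\pmod p,
\]
which does not vanish at $t=-2$. So the polynomial is nonzero modulo $p$ and has finitely many roots.
\end{proof}

The diagonal symmetry of the square gives one more invariant.

\begin{lemma}\label{lem:parity}
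For odd $p$, the number of $j\geq0$ for which $r_j(G_n)$ is odd equals $v_p(n)$.
\end{lemma}
\begin{proof}
Assume $n>1$. Write $F_n(2+u)=f(s)+u\,h(s)$ with $s=u^2$. Then $G_n(p)=\Z_p[u]/(f,uh)$. Separating even and odd powers of $u$ gives $G_n(p)\cong G^+\oplus G^-$, where
\[
G^+=\Z_p[s]/(f,sh),\qquad G^-=\Z_p[s]/(f,h).
\]
As $G^-$ is finite, $f$ and $h$ have no common factor. The kernel of $G^+\to G^-$ is therefore isomorphic to $\Z_p[s]/(f,s)=\Z_p/n$, since $f(0)=F_n(2)=n$. In particular it is cyclic, and so is the kernel of each surjection $p^jG^+\to p^jG^-$. Hence every difference $r_j(G^+)-r_j(G^-)$ is $0$ or $1$. These differences add up to $v_p(|G^+|/|G^-|)=v_p(n)$, and they have the parities of the $r_j(G_n)$.
\end{proof}

\section{Existence, splitting and image of monomorphisms}\label{sec:main}
We now prove Theorem~\ref{thm:main}. Part (a) rests on the following obstruction.

\begin{lemma}\label{lem:gcd}
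If $G_{km,kn}$ embeds into $G_{km',kn'}$ for every $k\geq1$, then $g=\gcd(m,n)$ divides $m'$ and $n'$.
\end{lemma}
\begin{proof}
By symmetry it suffices to exclude $g\nmid m'$. Let $p\equiv1\pmod{2g}$ be a large prime, and put $k=(p-1)/(2g)$. Implied constants below do not depend on $p$. Consider the curve
\[
C:\quad z+z^{-1}+w+w^{-1}=4
\]
over $\Fbar_p$. If $p\nmid MN$, then $F_M$ and $F_N$ have simple roots modulo $p$. So by Lemma~\ref{lem:ring},
\[
4\,r_0(G_{M,N})=\#\{(z,w)\in C:\ z^{2M}=w^{2N}=1,\ z,w\neq\pm1\}.
\]
Apart from $(1,1)$, the points of $C$ are parametrized by $s=(w-1)/(z-1)$:
\[
z=\frac{s-1}{s(s+1)},\qquad w=\frac{s(1-s)}{s+1}.
\]
Since $p-1$ divides $2km$ and $2kn$, the points over $\F_p$ give $4r_0(G_{km,kn})\geq p-O(1)$.

Now let $(z,w)$ be counted for $G_{km',kn'}$. Put $\zeta=z^{p-1}$ and $\xi=w^{p-1}$. Then $\zeta^{m'}=\xi^{n'}=1$, and $(\zeta z,\xi w)=(z^p,w^p)$ lies on $C$. The cubic $zw^2+(z^2-4z+1)w+z$ defining $C$ is irreducible, since its coefficients in $w$ are coprime and its discriminant $(z-1)^2(z^2-6z+1)$ is not a square. For $(\zeta,\xi)\neq(1,1)$, the translate of $C$ by $(\zeta,\xi)^{-1}$ is a different cubic, so it meets $C$ in at most nine points. Thus at most $9m'n'$ of the counted points are not defined over $\F_p$.

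For a point over $\F_p$, the condition $z^{2km'}=1$ says that $z$ is an $r$-th power in $\F_p^\times$, where $r=g/\gcd(g,m')\geq2$. The function $z(s)$ has a simple zero. Weil's bound \cite{Weil} therefore gives $\sum_s\chi(z(s))=O(\sqrt p)$ for every nontrivial multiplicative character $\chi$ of $\F_p$. Hence $z(s)$ is an $r$-th power for $p/r+O(\sqrt p)$ values of $s$, and
\[
4r_0(G_{km',kn'})\leq p/2+O(\sqrt p).
\]
For large $p$ this contradicts the embedding, since the $p$-rank of a subgroup cannot exceed that of the group.
\end{proof}

If $m\mid m'$ and $n\mid n'$, the monomorphisms in (a) are the maps $\mu$. Lemma~\ref{lem:gcd} gives the converse at once if $m=n$. It also does so if $m'/m=n'/n$, because this ratio then equals $\gcd(m',n')/\gcd(m,n)$. In general, apply the lemma to $(m,ln)$ and $(m',ln')$ with $l=m$. This gives $m\mid m'$, and $n\mid n'$ follows by symmetry. This proves (a).

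For (b), we decide for each prime $p$ whether $\rho$ has a section on the $p$-primary parts. It does if $p\nmid|G_{m,n}|$. It also does if $p\nmid d$, since $\rho\mu=d$. So let $p$ divide both numbers. A section induces an $\OO$-linear section of each surjection $R^\tau_{m',n'}\to R^\tau_{m,n}$. If the target is nonzero, this section sends $1$ to a unit of the local ring $R^\tau_{m',n'}$, so the two rings have the same characteristic. For odd $p$ this contradicts Lemma~\ref{lem:odd}(ii).

Let $p=2$, and let $(a,b)$ and $(a',b')$ be the parameters of Theorem~\ref{thm:two} for the two rectangles. Then $a\leq a'$, $b\leq b'$ and $a+b<a'+b'$.

Suppose first that $a\geq1$. By Section~\ref{sec:two}, the characteristic of $R^0_{m,n}$ is $2^{b+1}$ for $a=1$, and $2^{b+\max(a,3)}$ for $a\geq2$. Equal characteristics thus force $b=b'$, $a=2$ and $a'=3$. But then $R^0_{m,n}$ has the elementary divisor $2^b$, whereas those of $R^0_{m',n'}$ are $2^{b-1}$, $2^{b+1}$ and $2^{b+3}$. So there is no section.

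Suppose now that $a=0$, so that $R^0_{m,n}=0$. By Lemma~\ref{lem:generic}, equal characteristics force $b=b'$. Conversely, let $b=b'$. The direct factor of $R_{m',n'}(2)$ on which $t$ is invertible is killed by $2^{b+3}$, and it surjects onto $R_{m,n}(2)$, which is free over $\Z/2^{b+3}$. So a section exists. This proves (b).

By Lemma~\ref{lem:odd}(i), $\mu(G_n(p))$ is the annihilator in $G_{pn}(p)$ of the elements killed by $p^2$. This annihilator is $p^2G_{pn}(p)$. Iterating gives (c).

\section{Limits along arbitrary sequences}\label{sec:general}
In this section we prove Theorem~\ref{thm:dichotomy}. Each corner of $S_i$ is interior to some $S_j$, and is there surrounded by mirror images of itself. Its angle is a multiple of $45^\circ$, is less than $180^\circ$ and divides $360^\circ$. So $S_i$ is a rectangle, axis-parallel or tilted, or an isosceles right triangle.

Hence $S_i$ is a fundamental chamber of the group $W_i$ generated by the reflections in its sides. This group preserves $\Z^2$ and contains $W_{i+1}$ with index $d_i$. Let $\Lambda_i\subseteq\Z^2$ be its lattice of translations. The finite groups $W_i/\Lambda_i$ of linear parts decrease with $i$. After dropping finitely many terms, we may assume that they are all equal. Then $[\Lambda_i:\Lambda_{i+1}]=d_i$.

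Let $\mathcal{A}_i$ be the group of functions $X:\Z^2\to\Z$ with $X\circ\sigma=\det(\sigma)X$ for all $\sigma\in W_i$. Such functions vanish on the mirrors of $W_i$. Restriction to $S_i$ therefore identifies $\mathcal{A}_i/\Delta\mathcal{A}_i$ with $G_{S_i}$, where $\Delta$ is the Laplacian of $\Z^2$. The map $\mu$ is induced by the inclusion $\mathcal{A}_i\subseteq\mathcal{A}_{i+1}$.

For (a), we use a theorem of Tate and Voloch \cite{TV}: given $c_1,\dots,c_k\in\mathbb{C}_p$, the nonzero sums $\sum c_j\zeta_j$, with the $\zeta_j$ roots of unity, have valuations bounded above. A function $X\in\mathcal{A}_i$ has mean zero on $\Z^2/\Lambda_i$. The unique $\Lambda_i$-periodic solution $Y$ of $\Delta Y=X$ with mean zero is rational and alternating. Fourier inversion computes $Y$ with two divisions only: by $[\Z^2:\Lambda_i]$, and by nonzero eigenvalues $\zeta+\zeta^{-1}+\xi+\xi^{-1}-4$. Under the hypothesis of (a), both have bounded $p$-adic valuation. So one power of $p$ kills all the groups $G_{S_i}(p)$, which proves (a).

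\begin{lemma}\label{lem:surjective}
Let $p$ divide infinitely many $d_i$, and exclude the exceptional case of Theorem~\ref{thm:dichotomy}(b). Then $\Delta$ is surjective on the space of functions $\Z^2\to\F_p$ that are $\Lambda_j$-periodic for some $j$.
\end{lemma}
\begin{proof}
We may extend scalars to $K=\Fbar_p$. The dual space is the completed group algebra $K[[Z]]$ of $Z=\varprojlim\Z^2/\Lambda_j$. We have to show that multiplication by $\Delta$ is injective on it.

Write $Z=Z'\times Z''\times\Z_p^r$, where $Z'$ has order prime to $p$ and $Z''$ is a finite $p$-group. By hypothesis, $r\geq1$. Then $K[[Z]]$ is a product, over the characters of $Z'$, of copies of $D[Z'']$, where $D=K[[\Z_p^r]]$ is a domain. The powers of the augmentation ideal of $Z''$ give a finite filtration of $D[Z'']$ whose quotients are free over $D$. It thus suffices to show that every image of $\Delta$ in $D$ is nonzero.

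Such an image has the form
\[
\zeta x+\zeta^{-1}x^{-1}+\xi y+\xi^{-1}y^{-1}-4,\qquad\zeta,\xi\in K^\times.
\]
Here $x$ and $y$ are the images of $(1,0)$ and $(0,1)$ in $\Z_p^r$, written multiplicatively. They are not both trivial. Distinct group elements are linearly independent in $D$, so the expression can vanish only if $y=x^{\pm1}$ and $p=2$.

In that case one of the vectors $(1,\pm1)$ has finite order in the pro-$2$ part of $Z$. For tilted rectangles, $\Lambda_j$ is spanned by twice the side vectors of $S_j$, so this is the excluded case. For the other shapes, every $\Lambda_j$ is invariant under reflection in a coordinate axis. Then both vectors have finite order, contradicting $r\geq1$.
\end{proof}

Now let $X\in\mathcal{A}_i$. Let $X_0$ agree with $X$ on the $\Lambda_i$-translates of $S_i$ and vanish elsewhere. By Lemma~\ref{lem:surjective}, $X_0=\Delta Y_0+pY_1$ for some $j\geq i$ and some $\Lambda_j$-periodic integer functions $Y_0,Y_1$. Apply the operator
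\[
Y\mapsto\sum_{\sigma\in W_j/\Lambda_j}\det(\sigma)\,Y\circ\sigma^{-1},
\]
which commutes with $\Delta$ and takes values in $\mathcal{A}_j$. It sends $X_0$ to $X$, since representatives of $W_j/\Lambda_j$ also represent $W_i/\Lambda_i$. Hence $X\in\Delta\mathcal{A}_j+p\mathcal{A}_j$. So $G^S=pG^S$, which proves (b).

\section{Limits along squares}\label{sec:squares}
For a sequence of axis-parallel rectangles, the limit depends only on the side lengths. Indeed, by Lemma~\ref{lem:ring}, the positions only multiply the maps $\rho$ by units. Units lift along surjections of finite commutative rings, so they can be absorbed one after another by automorphisms of the groups. If both sides are unbounded, we may choose the positions so that the rectangles exhaust $\mathbb{R}^2$, by extending alternately to the left and right, and alternately downwards and upwards. Theorem~\ref{thm:dichotomy} therefore applies to all such sequences.

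If $a_p(S)=a_p(S')$ for all $p$, the two chains of side lengths are cofinal in the same set of integers, ordered by divisibility. So $G^S\cong G^{S'}$.

For the converse, we recover $a=a_p(S)$ from the abstract group $H=G^S(p)$. If $a=\infty$, then $H$ is divisible by Theorem~\ref{thm:dichotomy}. It is nonzero, because $t\mapsto2$ maps $R_{n,n}$ onto $\Z/n$. If $a<\infty$, then $H$ has finite exponent. Thus $H$ tells us whether $a$ is finite.

Assume that $a$ is finite, and drop finitely many terms so that $v_p(n_i)=a$ for all $i$. Note that $p^jH$ is finite exactly when the orders of the groups $p^jG_{n_i}(p)$ are bounded. There are three cases.
\begin{enumerate}
\item Let $p=2$. By Theorem~\ref{thm:two}, the least $j$ for which $2^jH$ is finite is $a+3$.
\item Let $p$ be odd and $H$ finite. Then $H\cong G_{n_i}(p)$ for large $i$. By Lemma~\ref{lem:parity}, $a$ is the number of $j$ for which $r_j(H)$ is odd.
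\item Let $p$ be odd and $H$ infinite. By Lemma~\ref{lem:odd}(iii), the number of nonzero local factors of $G_{n_i}$ is unbounded, and hence so is that of $G_{n_i/p^a}$. The orders of the groups $G_{n_i/p^a}(p)$ are therefore unbounded. Those of the groups $pG_{n_i/p^a}(p)$ are bounded, by Lemma~\ref{lem:odd}(iii) and (iv). Theorem~\ref{thm:main}(c) gives $p^{2a}G_{n_i}(p)\cong G_{n_i/p^a}(p)$. So the least $j$ for which $p^jH$ is finite is $2a+1$.
\end{enumerate}
In each case $H$ determines $a$. Every family $(a_p)$ with $\sum_pa_p=\infty$ arises from an unbounded chain, and there are continuum many such families. This proves Theorem~\ref{thm:rigid}.

Finally, consider $\varinjlim G_{i!,n_i}$. It is a countable torsion group, and it is divisible by Theorem~\ref{thm:dichotomy}. Fix $p$ and $n=n_j$. In the finite ring $\F_p[t]/(F_n(4-t))$, the sequence $F_k(t)$ is purely periodic, because its recurrence is reversible. So $F_{i!}(t)=F_0=0$ in this ring for large $i$, and then $G_{i!,n}$ has $p$-rank $n-1$. These groups embed into the limit and $n$ is unbounded, so the limit has infinitely many elements of order $p$ for every $p$. By the classification of divisible groups, it is $\bigoplus_{\mathbb{N}}\Q/\Z$. The chain with $n_i=i!$ is cofinal among all rectangles, which proves Corollary~\ref{cor:universal}.

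\end{document}
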